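\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{rem}{Remark}

\begin{document}
\title[Uniqueness of sign changing Yamabe solutions]
{On the uniqueness of sign changing isoparametric solutions of the Yamabe equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the solutions of the Yamabe equation
$$-\Delta_{\mathbb S^n}\mathsf u+\tfrac{n(n-2)}4\,\mathsf u
=|\mathsf u|^{\frac4{n-2}}\,\mathsf u,\qquad n\ge3,$$
that are constant on the leaves of an isoparametric family with at least two
distinct principal curvatures. They include the $O(j)\times O(n+1-j)$ invariant
solutions discovered by Ding. For every such family and every $k$, we prove that
the solution with $k$ nodal hypersurfaces is unique up to sign. Within its
symmetry class it is nondegenerate and has Morse index $k+1$.
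\end{abstract}

\maketitle

\section{Introduction and main results}

This paper classifies the isoparametric solutions of
\begin{equation}\label{yamabe}
-\Delta_{\mathbb S^n}\mathsf u+\frac{n(n-2)}4\,\mathsf u=|\mathsf u|^{p-1}\mathsf u
\quad\mbox{on }\mathbb S^n,\qquad p=\frac{n+2}{n-2},\quad n\ge3 .
\end{equation}
By stereographic projection, the solutions of \eqref{yamabe} correspond to the
finite energy solutions of $-\Delta w=|w|^{p-1}w$ in $\mathbb R^n$.

An isoparametric family is a family of parallel hypersurfaces of $\mathbb S^n$
with constant principal curvatures. By M\"unzner \cite{mu}, the number $g$ of
distinct principal curvatures is $1,2,3,4$ or $6$, and their multiplicities
alternate between two integers $1\le a\le b$ with
$$n-1=\tfrac g2\,(a+b).$$
If $g=3$ or $g=6$, then $a=b$, see \cite{mu,ab}. We assume $g\ge2$, since for
$g=1$ the solutions are radial and do not change sign. When $g=2$ the leaves are
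the orbits $\mathbb S^a\times\mathbb S^b$ of $O(a+1)\times O(b+1)$.

Let $d\in[0,\pi/g]$ be the distance to a focal submanifold of codimension $a+1$,
and let $t=gd/2$. The function $\mathsf u=(g/2)^{2/(p-1)}u(t)$ solves
\eqref{yamabe} if and only if
\begin{equation}\label{bvp}
\begin{gathered}
(q\,u')'+q\,\big(|u|^{p-1}u-\lambda u\big)=0,\quad 0<t<\pi/2,\\
u'(0)=u'(\pi/2)=0,
\end{gathered}
\end{equation}
where $'=\frac d{dt}$ and
$$q(t)=\sin^at\,\cos^bt,\qquad \lambda=\frac{n(n-2)}{g^2},$$
see \cite{fp}. Each zero of $u$ gives one nodal hypersurface of $\mathsf u$.

The positive solutions of \eqref{yamabe} were classified by Obata \cite{ob}. The
first sign changing solutions are due to Ding \cite{ding}, who obtained
infinitely many solutions of \eqref{bvp} for $g=2$. For solutions of a different
type we refer to \cite{dmpp}, for their nondegeneracy to \cite{mw}, and for the
role of nondegeneracy in the critical wave equation to \cite{dkm}. Fern\'andez
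and Petean \cite{fp} proved by double shooting that
\begin{equation}\label{exist}
\mbox{for every $k\ge1$, problem \eqref{bvp} has a solution with exactly $k$ zeros.}
\end{equation}
For $g=2$, Clapp, Salda\~na and Szulkin \cite{css} obtained such solutions from
optimal partitions of the sphere.

To our knowledge, the only uniqueness result for sign changing solutions of
\eqref{bvp} is the recent one of Neves and Pistoia \cite{np}. For $g=2$, $a=b$
and $k=1$, they prove uniqueness among the solutions that are odd about
$t=\pi/4$. They also prove that this solution is nondegenerate in the invariant
class, and in all of $H^1(\mathbb S^n)$, modulo symmetries, when $a$ is large.

Much more is known on the half line. Uniqueness of bound states with a given
number of zeros was studied by Yanagida \cite{ya}, by Cort\'azar,
Garc\'\i a-Huidobro and Yarur \cite{cgy}, and, for increasing weights, by
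Cort\'azar, Garc\'\i a-Huidobro and Herreros \cite{cgh}. Tang \cite{tang} proved
it for $\Delta u-u+|u|^{p-1}u=0$ in dimension at least three and all subcritical
$p$. See also \cite{ba} for spherically symmetric manifolds. Problem
\eqref{bvp} has two singular endpoints, and since $q'$ changes sign the usual
energy is not monotone.

Our first result settles the uniqueness question for all families, dimensions
and numbers of zeros.

\begin{Theorem}\label{main1}
Let $n\ge3$ and $g\ge2$. For each integer $k\ge0$, problem \eqref{bvp} has
exactly one solution $u_k$ with $u_k(0)>0$ and exactly $k$ zeros in
$(0,\pi/2)$. Moreover,
$$\lambda^{1/(p-1)}=u_0(0)<u_1(0)<u_2(0)<\cdots .$$
\end{Theorem}

\begin{rem}
The complete list of solutions of \eqref{bvp} is therefore
$0,\pm u_0,\pm u_1,\dots$. It contains Ding's solutions, and the solutions of
\cite{fp} and \cite{css} with the same number of zeros agree up to sign. If
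$a=b$, uniqueness gives $u_k(\pi/2-t)=(-1)^ku_k(t)$, so the symmetry imposed in
\cite{np} holds automatically.
\end{rem}

Our second result concerns the linearized problem
\begin{equation}\label{eig}
-(q\phi')'+q\big(\lambda-p|u|^{p-1}\big)\phi=\Lambda\,q\phi,
\qquad \phi'(0)=\phi'(\pi/2)=0 .
\end{equation}

\begin{Theorem}\label{main2}
Let $u$ be a solution of \eqref{bvp} with exactly $k$ zeros. Then $\Lambda=0$ is
not an eigenvalue of \eqref{eig}, and there are exactly $k+1$ negative
eigenvalues.
\end{Theorem}

\begin{rem}
Theorem \ref{main2} deals with perturbations that are constant on the leaves. We
make no claim about the kernel in all of $H^1(\mathbb S^n)$.
\end{rem}

The proofs rest on the study of the initial value problem
\begin{equation}\label{ivp}
\begin{gathered}
u''+\gamma(t)u'+|u|^{p-1}u-\lambda u=0,\qquad \gamma=q'/q=a\cot t-b\tan t,\\
u(0)=\alpha>0,\qquad u'(0)=0 .
\end{gathered}
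\end{equation}
We take the strategy from \cite{cgh}. There, the factor $r$ in the classical
Pohozaev type functionals is replaced by multipliers built from the weight, such
as $q^{-1}\int_0^rq$ and $q\int_r^\infty q^{-1}$. These functionals compare
neighboring solutions across all nodal intervals, and the resulting local
separation is made global by connectedness. The multipliers that suit
\eqref{bvp} are
$$q^{\frac1{n-1}}\int_0^tq^{-\frac1{n-1}}\quad\mbox{if }b\ge2,
\qquad\qquad q\,\chi_-\chi_+\quad\mbox{if }b=1,$$
where $\chi_-$ and $\chi_+$ solve $(q\chi')'=\lambda q\chi$ and are regular at
$0$ and $\pi/2$ respectively. We compare solutions at equal values of a
logarithmic derivative, whereas \cite{cgh} compares them at equal values of $u$.
This leads to a single functional that is monotone on the whole interval.

Several other ingredients have earlier sources. The use of
$\partial u/\partial\alpha$ goes back to Kolodner and Coffman \cite{co}.
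Wronskians like the $M$ and $Q$ below are central in \cite{tang}. The first
multiplier is related to the change of variables of Kwong and Li \cite{kl}, see
also \cite{sw}. The second one reduces the case $b=1$ to a monotonicity
condition of the kind used by Yanagida \cite{ya}.

\section{Preliminaries}

In this section we set up the shooting problem, introduce the functional, and
prove the properties of the two multipliers that we need.

\subsection{On the initial value problem}\mbox{ }\\

By the usual contraction argument and Gronwall's inequality for the energy,
\eqref{ivp} has a unique solution $u(t,\alpha)$ on $[0,\pi/2)$. It is of class
$C^1$ in $\alpha$ and its zeros are simple. In the same way, let
$\tilde u(t,\sigma)$ be the solution of the equation with
$\tilde u(\pi/2)=\sigma$ and $\tilde u'(\pi/2)=0$.

If $u(\cdot,\alpha)$ is bounded, then it solves \eqref{bvp}. Indeed, $qu'$ has a
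limit at $\pi/2$, and this limit is $0$ because $1/q$ is not integrable there.
Hence $u'=O(\pi/2-t)$. For $k\ge0$ we set
\begin{eqnarray*}
\mathcal N_k&=&\{\alpha>0\ :\ u(\cdot,\alpha)\mbox{ has at least $k$ zeros}\},\\
\mathcal G_k&=&\{\alpha>0\ :\ u(\cdot,\alpha)\mbox{ has exactly $k$ zeros and is bounded}\},\\
\mathcal P_k&=&\{\alpha>0\ :\ u(\cdot,\alpha)\mbox{ has exactly $k$ zeros and is unbounded}\}.
\end{eqnarray*}
The sets $\mathcal N_k$ are open, $\mathcal N_0=(0,\infty)$, and
$\mathcal N_k$ is the disjoint union of $\mathcal P_k$, $\mathcal G_k$ and
$\mathcal N_{k+1}$.

If $\alpha\in\mathcal G_k$, then $u(\cdot,\alpha)=\tilde u(\cdot,\sigma)$ for
some $\sigma\ne0$, and we put
$$\varphi=\frac{\partial u}{\partial\alpha},\qquad
\psi=\sigma\,\frac{\partial\tilde u}{\partial\sigma}.$$
Both functions solve the equation in \eqref{eig} with $\Lambda=0$. The first is
regular at $0$ with $\varphi(0)=1$. The second is regular at $\pi/2$ with
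$\psi/u\to1$ there.

\subsection{Behavior of the variations of $u$}\mbox{ }\\

Let $\xi>0$ be a smooth function on $(0,\pi/2)$. We set
$$d\tau=\frac{dt}\xi,\qquad y=\Big(\frac q\xi\Big)^{1/2}u,\qquad
\eta=\frac{\gamma\xi-\xi'}2,$$
and denote $d/d\tau$ by a dot. The equation in \eqref{ivp} becomes
\begin{equation}\label{liou}
\ddot y=Wy-K|y|^{p-1}y,\qquad W=\eta^2+\dot\eta+\lambda\xi^2,\qquad
K=\xi^2\Big(\frac\xi q\Big)^{\frac{p-1}2}.
\end{equation}
We write
\begin{equation}\label{defh}
h=\frac{\dot K}K=\frac{p+3}2\,\xi'-\frac{p-1}2\,\gamma\xi,\qquad m=\frac h{p-1},
\end{equation}
and
$$E=\dot y^2-Wy^2+\frac{2K}{p+1}|y|^{p+1},\qquad
Y=\frac{p-1}{p+1}K|y|^{p+1},\qquad D=E+Y=\dot y^2-y\ddot y .$$
Then
\begin{equation}\label{Eder}
\dot E=-\dot Wy^2+2mY .
\end{equation}
If $\phi$ solves the equation in \eqref{eig} with $\Lambda=0$, then
$v=(q/\xi)^{1/2}\phi$ satisfies $\ddot v=(W-pK|y|^{p-1})v$. We define
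$$M=\dot yv-y\dot v=q(u'\phi-u\phi'),\qquad Q=\dot y\dot v-\ddot yv .$$
Differentiating, we find
\begin{equation}\label{MQ}
\dot M=(p-1)K|y|^{p-1}yv,\qquad \dot Q=\big(hK|y|^{p-1}-\dot W\big)yv .
\end{equation}

Assume that $D>0$, and let $\ell(\tau)$ be a $C^1$ function, to be chosen later.
Our functional is
$$\mathcal J=\frac{MR}{D},\qquad\mbox{where}\qquad R=Q+xM,\qquad
x=-\frac{\dot E+\ell E}{2D}.$$
Up to positive factors, $-M$ and $R$ are the variations of $\tau$ and of
$Ee^{\int\ell}$ at a fixed value of $\dot y/y$. Since $Dv=\dot yM+yQ$, we have
\begin{equation}\label{Dv}
Dv=(\dot y-xy)M+yR,
\end{equation}
and so, wherever $y\ne0$,
\begin{equation}\label{Jalt}
\mathcal J=M\,\frac vy-\Big(\frac{\dot y}y-x\Big)\frac{M^2}D .
\end{equation}

\begin{lemma}\label{Jder}
Wherever $D>0$,
$$\dot{\mathcal J}=\frac{2(p+1)YR^2+\mathcal F M^2}{2D^2},$$
where
$$\mathcal F=\ddot Wy^2+\big[(\ell+2x)(\ell+4x)-\dot\ell\,\big]E
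+2\big[x(\ell+2x)-(p-1)(m+x)^2-\dot m\big]Y .$$
In particular:
\begin{enumerate}
\item[(i)] if $W$ is constant and $\ell=2m$, then $x=-m$ and
$\mathcal F=-2\dot mD$;
\item[(ii)] if $h$ is constant and $\ell=h$, then
$$\mathcal F=(\ddot W-h\dot W)y^2+2(h+2x)^2E+2(3-p)x^2Y .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma=(p-1)(m+x)K|y|^{p-1}-\dot W$. By \eqref{MQ},
$\dot R=\Gamma yv+\dot xM$. Substituting $v$ from \eqref{Dv}, we obtain
\begin{eqnarray*}
D\dot M&=&(p-1)K|y|^{p-1}y(\dot y-xy)\,M+(p+1)Y\,R,\\
D\dot R&=&\big[D\dot x+\Gamma y(\dot y-xy)\big]M+\Gamma y^2\,R .
\end{eqnarray*}
The two diagonal coefficients add up to
$$(p-1)K|y|^{p-1}y\dot y+hK|y|^{p+1}-\dot Wy^2=\dot D .$$
Hence the terms in $MR$ cancel from $\dot{\mathcal J}$, and the formula holds
with $\mathcal F=2D\dot x+2\Gamma y(\dot y-xy)$.

To compute this quantity, note that \eqref{Eder} and the definition of $x$ give
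\begin{equation}\label{xid}
-\dot E=(\ell+2x)E+2xY,\qquad \dot Wy^2=(\ell+2x)E+2(m+x)Y .
\end{equation}
We differentiate the second identity and use
$\dot Y=hY+(p-1)K|y|^{p-1}y\dot y$. This gives
$$2D\dot x+2\Gamma y\dot y
=\ddot Wy^2-\dot\ell E-2\dot mY-2h(m+x)Y-(\ell+2x)\dot E .$$
Also, by \eqref{xid},
$$\Gamma y^2=(p+1)(m+x)Y-\dot Wy^2=(p-1)(m+x)Y-(\ell+2x)E .$$
Subtracting $2x\Gamma y^2$ and replacing $\dot E$ by means of \eqref{xid}, we
get the stated expression for $\mathcal F$. Part (i) is immediate. For (ii), add
and subtract $h\dot Wy^2$ and use \eqref{xid} once more.
\end{proof}

\subsection{On the multipliers}\mbox{ }\\

Suppose first that $b=1$. Then $a=1$ and $n=g+1$. In the variable
$s=\log\tan t$ we have $q=1/(2\cosh s)$, $ds=dt/q$ and
\begin{equation}\label{seq}
u_{ss}=q^2\big(\lambda u-|u|^{p-1}u\big),\qquad s\in\mathbb R .
\end{equation}
Let $\chi$ solve $\chi_{ss}=\lambda q^2\chi$ with $\chi(-\infty)=1$. It is
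positive, increasing and convex. Moreover, $\chi_s=O(e^{2s})$ as $s\to-\infty$,
and $\chi_s\to\omega\in(0,\infty)$ as $s\to\infty$. We choose
\begin{equation}\label{mult1}
\xi=qZ,\qquad Z(s)=\chi(s)\chi(-s),\qquad \ell=2m .
\end{equation}
The function $Z$ is even, and $Z_s\to\omega$ as $s\to\infty$.

\begin{lemma}\label{m1}
Let $b=1$ and let $\xi$ be given by \eqref{mult1}. Then $W$ is constant, and $h$
is an odd function of $s$ with $h_s<0$ and $h=O(|s|)$.
\end{lemma}

\begin{proof}
The Wronskian of $\chi(-s)$ and $\chi(s)$ equals $\omega$, and $d\tau=ds/Z$.
Hence we may take $\omega\tau=\log(\chi(s)/\chi(-s))$. Since
$\chi/\sqrt Z=e^{\omega\tau/2}$ solves $\ddot y=Wy$, we get $W=\omega^2/4$.

Next, \eqref{defh} and $q'=-\tanh s$ give
$$h=\frac{p+3}2Z_s-2Z\tanh s,$$
which is odd and $O(|s|)$. We have
$Z_{ss}=2\lambda q^2Z-2\chi_s(s)\chi_s(-s)<2\lambda q^2Z$, and therefore
$$h_s<\big((p+3)\lambda-8\big)q^2Z-2Z_s\tanh s .$$
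Here $(p+3)\lambda=4(g+1)/g\le6$, so it remains to show that $Z_s\ge0$ for
$s>0$. A product of two solutions of the linear equation satisfies
$$(Z_s)_{ss}=4\lambda q^2Z_s+2\lambda(q^2)_sZ,$$
and the last term is negative for $s>0$. Thus $Z_s$ has no negative minimum in
$(0,\infty)$. As $Z_s(0)=0$ and $Z_s(\infty)>0$, the lemma follows.
\end{proof}

Suppose now that $b\ge2$. Then $n\ge4$, so $p\le3$. We set
$$\kappa=\frac1{n-1}=\frac{p-1}{p+3},\qquad \mu=\frac{1-\kappa}2,\qquad
\nu=\frac{a-1}2,$$
$$\bar a=\kappa a,\qquad \bar b=\kappa b,\qquad \beta=1-\bar a,\qquad c=1-\bar b .$$
Since $\bar a+\bar b=2/g\le1$, we have $0<\bar a\le c$. We choose
\begin{equation}\label{mult2}
\xi=\beta\,q^\kappa\int_0^tq^{-\kappa},\qquad
\tau=\frac1\beta\log\Big(\beta\int_0^tq^{-\kappa}\Big),\qquad \ell=h .
\end{equation}
Then $\tau$ ranges over $(-\infty,T)$ with $T<\infty$. As $t\to0$, both $\xi$
and $e^\tau$ equal $t+O(t^3)$. From $\xi'=\beta+\kappa\gamma\xi$ we obtain
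$$h=\frac{p+3}2\,\beta=2-(p-1)\nu>0,\qquad K=e^{h\tau},\qquad
\eta=\mu\gamma\xi-\frac\beta2 .$$
Hence
$$W=\frac{\beta^2}4+\xi^2\big(\lambda+\mu\gamma'+\mu(1-\mu)\gamma^2\big).$$
Now $\gamma^2=a^2/\sin^2t+b^2/\cos^2t-(a+b)^2$, and the constant in the Yamabe
equation is exactly $\lambda=\mu(1-\mu)(a+b)^2$. Therefore
\begin{equation}\label{W}
W=\frac{\beta^2}4+A\,\frac{\xi^2}{\sin^2t}+B\,\frac{\xi^2}{\cos^2t},
\end{equation}
where
$$A=\mu a\big((1-\mu)a-1\big),\qquad
B=\mu b\big((1-\mu)b-1\big)=\mu b(\mu b-c).$$
Since $\mu<1/2$, we have $B>0$. As $\tau\to-\infty$, $W\to\nu^2$ and
$\dot W=O(t^2)$.

\begin{lemma}\label{m2}
Let $b\ge2$ and let $\xi$ be given by \eqref{mult2}. Then on $(-\infty,T)$
$$\ddot W-2\dot W>0\qquad\mbox{and}\qquad \ddot W-h\dot W>0 .$$
\end{lemma}

\begin{proof}
Put $X=\xi\cot t$, $P=\xi\tan t$ and $\varepsilon=1-X$. Then $\varepsilon$ and
$P$ tend to $0$ as $\tau\to-\infty$, and
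$$\dot\varepsilon=X\big((1+\bar b)P-\beta\varepsilon\big),\qquad
\dot P=P\big(2-(1+\bar a)\varepsilon+cP\big).$$

\smallskip
\noindent\underline{Step 1}: Let $\vartheta=(1+\bar b)/(2+\beta)$, so that
$\vartheta\le(2-\bar a)/(3-\bar a)\le2/3$. We claim that
\begin{equation}\label{eps}
0<\vartheta PX<\varepsilon<\vartheta P .
\end{equation}
The functions $\zeta_1=\varepsilon/X-\vartheta P$ and
$\zeta_2=\vartheta P-\varepsilon$ satisfy
\begin{eqnarray*}
\dot\zeta_1&=&\vartheta P\big(2\bar bP+(1+\bar a)\varepsilon\big)
-\big(\beta-(1+\bar b)P\big)\zeta_1,\\
\dot\zeta_2&=&\vartheta P(\beta\varepsilon+cP)-\beta X\zeta_2 .
\end{eqnarray*}
Thus each of $\varepsilon,\zeta_1,\zeta_2$ vanishes at $-\infty$ and solves a
linear equation $\dot w=f_1-f_2w$ with $f_2(-\infty)=\beta>0$. Such a function
is positive if $f_1>0$. We apply this first to $\varepsilon$, and then to
$\zeta_1$ and $\zeta_2$. This proves \eqref{eps}, and also shows that
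$\dot\varepsilon=X(2\vartheta P+\beta\zeta_2)>0$.

\smallskip
\noindent\underline{Step 2}: Set $\Delta_1=\bar bP-\beta\varepsilon$ and
$\Delta_2=cP-\bar a\varepsilon$. The functions $\xi^2/\sin^2t=X(X+P)$ and
$\xi^2/\cos^2t=P(X+P)$ have logarithmic derivatives $-2\Delta_1$ and
$2(1+\Delta_2)$. By \eqref{W},
\begin{eqnarray}
\dot W&=&2(X+P)\big[BP(1+\Delta_2)-AX\Delta_1\big],\label{W1}\\
\ddot W-2\dot W&=&2(X+P)\big[AXS_1+BPS_2\big],\label{W2}
\end{eqnarray}
where
$$S_1=2\Delta_1(1+\Delta_1)-\dot\Delta_1,\qquad
S_2=2\Delta_2(1+\Delta_2)+\dot\Delta_2 .$$
Since $\bar a\le c$, Step 1 gives $\Delta_2\ge c(1-\vartheta)P>0$. It also gives
$X+P>1$, and so
$$\dot\Delta_2\ge c(\dot P-\dot\varepsilon)
=c\big[cP(X+P)+\beta\varepsilon(X+P)\big]\ge c\,(c+\beta\vartheta)PX .$$
Therefore
\begin{equation}\label{S2}
S_2>cPX\,(2-\vartheta+c-\bar a\vartheta)\ge\tfrac43\,cPX .
\end{equation}
Expanding $S_1$, we find
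\begin{equation}\label{S1}
S_1=\beta(2+\beta)\zeta_2+2\Delta_1^2+\beta^2\varepsilon^2
+(2\bar a\bar b-\beta)\varepsilon P-\bar bcP^2 .
\end{equation}
By \eqref{W2} and \eqref{S2}, the first inequality of the lemma will follow from
\begin{equation}\label{goal}
-AS_1\le\tfrac43\,cBP^2 .
\end{equation}

\smallskip
\noindent\underline{Step 3}: Let $a\ge2$. Then
$0<A/B\le a/b=\bar a/\bar b\le1$. If $\bar b>1/2$ this ratio is at most $2c$
because $\bar a\le c$, and if $\bar b\le1/2$ we have $2c\ge1$. Thus $A\le2cB$.
By \eqref{S1},
$$S_1\ge\beta^2\varepsilon^2-\beta\varepsilon P-\bar bcP^2\ge-\tfrac12P^2,$$
and \eqref{goal} follows. Moreover, $\dot W>0$ by \eqref{W1}, since
$X\Delta_1\le P$ and $A\le B$. As $h\le2$, the second inequality of the lemma
holds as well.

\smallskip
\noindent\underline{Step 4}: Let $a=1$. Then $h=2$, so the two inequalities
coincide, and $A=-\mu^2$. Since $a<b$, we have $g=2$ or $g=4$. Hence
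$\beta\ge2/3$ and $\bar b\ge1/3$. By \eqref{eps},
$\zeta_2\le\vartheta P\varepsilon$, so \eqref{S1} gives
$$S_1\le(2\bar b^2-\bar bc)P^2
+\varepsilon\big[3\beta^2\varepsilon+\bar b(2-5\beta)P\big].$$
As $3\beta^2\vartheta\le\beta(1+\bar b)$, the bracket is at most
$\big(\beta(1-4\bar b)+2\bar b\big)P\le\frac23cP$. Using
$\varepsilon\le\frac23P$, we conclude that
$$S_1\le\Big[2\bar b^2+c\Big(\frac49-\bar b\Big)\Big]P^2 .$$

If $g=2$, then $\bar b=b/(b+1)\ge2/3$, so $S_1\le2\bar b^2P^2$. In this case
$B/\mu^2=b^2-2$, and \eqref{goal} follows from
$$2\bar b^2\le\frac43\,\frac{b^2-2}{b+1}.$$
This is an equality for $b=2$. For $b\ge3$ the right side is at least $7/3$.

If $g=4$, then $1/3\le\bar b<1/2$, so $S_1\le P^2/2$ and $c>1/2$. In this case
$B/\mu^2=b(2b^2-b-4)/(2b+1)\ge4/5$, and \eqref{goal} follows from $1/2<8/15$.
\end{proof}

For $b\ge2$ the first inequality of Lemma \ref{m2} provides a monotone energy.
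It shows that $e^{-2\tau}\dot W$ is strictly increasing. It also shows that
$\dot W-2(W-\nu^2)$ increases from $0$, so that $V=e^{-2\tau}(W-\nu^2)$
satisfies $\dot V>0$. The function $U=e^{-\nu\tau}y$ solves
$$\ddot U+2\nu\dot U=e^{2\tau}\big(VU-|U|^{p-1}U\big).$$
Hence
\begin{equation}\label{I}
I=e^{-2\tau}\dot U^2-VU^2+\frac2{p+1}|U|^{p+1}
\end{equation}
is strictly decreasing along every solution of \eqref{ivp}, with
\begin{equation}\label{Ider}
\dot I=-(2+4\nu)e^{-2\tau}\dot U^2-\dot VU^2 .
\end{equation}

Finally we record the behavior at the right endpoint, still for $b\ge2$. Let
$\delta=\pi/2-t\to0$. Then $\xi\asymp\delta^{\bar b}$,
$P\asymp\delta^{-c}\asymp(T-\tau)^{-1}$, and
\begin{equation}\label{end}
W\sim BP^2,\qquad \dot W\sim2cBP^3,\qquad \eta\sim-\mu bP,\qquad
(q/\xi)^{1/2}\asymp\delta^{\mu b}.
\end{equation}
As $B>0$ means $\mu b>c$, every solution of \eqref{bvp} satisfies
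\begin{equation}\label{end2}
Py\to0,\qquad \dot y/y\sim-\mu bP,\qquad D\sim\mu b\,c\,P^2y^2 .
\end{equation}

\section{Nondegeneracy}\label{nondeg}

From now on $\xi$ and $\ell$ are given by \eqref{mult1} if $b=1$ and by
\eqref{mult2} if $b\ge2$. A subscript $\varphi$ or $\psi$ indicates the
variation with which $M$, $R$ and $\mathcal J$ are formed. Theorem \ref{main2}
is a consequence of the next proposition.

\begin{proposition}\label{key}
Let $\alpha\in\mathcal G_k$. Then $E>0$ on $(0,\pi/2)$, and $\mathcal F>0$
wherever $u\ne0$. Moreover, $\mathcal J_\varphi\to0$ as $t\to0$, and
$\mathcal J_\psi\to0$ as $t\to\pi/2$.
\end{proposition}

\begin{proof}[\bf Proof of Theorem \ref{main2}, granting Proposition \ref{key}.]
We may assume $u(0)>0$. Since $D\ge E>0$, Lemma \ref{Jder} shows that
$\mathcal J_\varphi$ and $\mathcal J_\psi$ are nondecreasing on $(0,\pi/2)$.

The function $M_\varphi$ vanishes at $0$, so by \eqref{MQ} it is positive near
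$0$. Hence $\mathcal J_\varphi$ is strictly increasing near $0$, and so it is
positive on the whole interval. Then neither $M_\varphi$ nor $R_\varphi$ can
vanish, and
\begin{equation}\label{signs}
M_\varphi>0,\qquad R_\varphi>0\qquad\mbox{on }(0,\pi/2).
\end{equation}
In the same way, $M_\psi$ vanishes at $\pi/2$ and is negative nearby. This gives
$\mathcal J_\psi<0$, and therefore $M_\psi<0$ and $R_\psi>0$ on $(0,\pi/2)$.
From the definitions of $M$ and $R$,
\begin{equation}\label{wron}
q(\varphi\psi'-\varphi'\psi)=\frac{M_\varphi R_\psi-M_\psi R_\varphi}D>0 .
\end{equation}
Thus $\varphi$ and $\psi$ are independent, and $0$ is not an eigenvalue.

By \eqref{signs}, $(\varphi/u)'=-M_\varphi/(qu^2)<0$ on each of the $k+1$ nodal
intervals, and $\varphi\neq0$ at the zeros of $u$. So $\varphi/u$ tends to
$-\infty$ on the left of each zero and to $+\infty$ on the right. At $t=0$ it is
positive. As $t\to\pi/2$ it tends to $-\infty$, by \eqref{wron}, because
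$\psi/u\to1$ and $1/q$ is not integrable. Hence $\varphi$ has exactly $k+1$
zeros. By Sturm's oscillation theorem, this is the number of negative
eigenvalues.
\end{proof}

\subsection{Proof of Proposition \ref{key} when $b=1$}\mbox{ }\\

As $|s|\to\infty$, $u$ has nonzero limits and $u_s=O(e^{-2|s|})$. Hence
$y=u/\sqrt Z\to0$, while $\dot y/y=Zu_s/u-Z_s/2$ stays bounded. Also
$$Y=\frac{p-1}{p+1}\,q^2Z|u|^{p+1}\asymp|s|e^{-2|s|}.$$
Therefore $E\to0$ at both ends. By \eqref{Eder} and Lemma \ref{m1}, $E$ is
strictly increasing for $s<0$ and strictly decreasing for $s>0$, so $E>0$. Then
$\mathcal F>0$ by Lemma \ref{Jder}(i).

At the end where a variation is regular, $v/y$ is bounded and
$M=O(e^{-2|s|})$. Since $x=-m=O(|s|)$ and $D\ge Y$, \eqref{Jalt} gives
$\mathcal J\to0$ there. \qed

\subsection{Proof of Proposition \ref{key} when $b\ge2$}\mbox{ }\\

By \eqref{end} and \eqref{end2}, $I$ and $E$ tend to $0$ as $\tau\to T$. Hence
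$I>0$ on $(-\infty,T)$. As $\tau\to-\infty$, $y$ is bounded, $\dot y/y\to\nu$,
$W\to\nu^2$ and $K\to0$, so $E\to0$ there too. Now
$$E=e^{2\nu\tau}\big(e^{2\tau}I+2\nu U\dot U\big),$$
so $E>0$ wherever $U\dot U\ge0$. On a maximal interval where $U\dot U<0$, we
write \eqref{Eder} as
$$\dot E=e^{(2\nu+2)\tau}U^2\Big[\frac{2h}{p+1}|U|^{p-1}-e^{-2\tau}\dot W\Big].$$
The bracket is strictly decreasing on this interval, so $\dot E$ changes sign at
most once, from positive to negative. Since $E$ has nonnegative limits at both
ends of the interval, $E>0$ inside it. Thus $E>0$ everywhere. As $p\le3$, Lemma
\ref{Jder}(ii) and Lemma \ref{m2} give $\mathcal F>0$ wherever $y\ne0$.

It remains to find the limits of $\mathcal J$. Recall that
$2Dx=\dot Wy^2-2mY-hE$, with $0<E\le D$ and $0\le Y\le D$.

As $t\to0$ we have $y^2\asymp t^{a-1}$, $D\ge Y\asymp t^{a+1}$ and
$\dot W=O(t^2)$, so $x$ is bounded. Since $M_\varphi=O(t^{a+1})$, \eqref{Jalt}
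gives $\mathcal J_\varphi\to0$.

As $t\to\pi/2$, \eqref{end} and \eqref{end2} give $x=O(P)$. Integrating
\eqref{MQ} from $T$ gives $M_\psi=O(y^2/P)$. By \eqref{Jalt},
$\mathcal J_\psi=O(y^2/P)\to0$. \qed

\section{Uniqueness}

Theorem \ref{main1} is deduced from a local separation property, following the
scheme of \cite{cgh}.

\begin{proposition}\label{sep}
Let $k\ge0$.
\begin{enumerate}
\item[(i)] Every $\alpha^*\in\mathcal P_k$ has a neighborhood that does not meet
$\mathcal N_{k+1}$.
\item[(ii)] If $\alpha^*\in\mathcal G_k$, there is $\rho>0$ such that
$$(\alpha^*-\rho,\alpha^*)\cap\mathcal N_{k+1}=\emptyset\qquad\mbox{and}\qquad
(\alpha^*,\alpha^*+\rho)\subset\mathcal N_{k+1}.$$
\end{enumerate}
\end{proposition}

\begin{proof}[\bf Proof of Theorem \ref{main1}, granting Proposition \ref{sep}.]
We prove by induction on $k$ that
\begin{equation}\label{ind}
\alpha\in\mathcal G_k\cup\mathcal N_{k+1}\quad\Longrightarrow\quad
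(\alpha,\infty)\subset\mathcal N_{k+1}.
\end{equation}
Let $\alpha$ be such a point. Then $(\alpha,\infty)\subset\mathcal N_k$. This is
trivial for $k=0$, and for $k\ge1$ it is the induction hypothesis. By part (ii)
of the proposition, or because $\mathcal N_{k+1}$ is open,
$$\bar\alpha=\sup\{\alpha'>\alpha\ :\ (\alpha,\alpha')\subset\mathcal N_{k+1}\}$$
is well defined. If $\bar\alpha<\infty$, then
$\bar\alpha\in\mathcal N_k\setminus\mathcal N_{k+1}=\mathcal P_k\cup\mathcal G_k$.
In either case the proposition gives a left neighborhood of $\bar\alpha$ that
does not meet $\mathcal N_{k+1}$, which is a contradiction. This proves
\eqref{ind}.

By \eqref{ind}, $\mathcal G_k$ has at most one point. It is not empty, by
\eqref{exist} for $k\ge1$, and because of the constant solution for $k=0$.
Finally, $u_{k+1}(0)\in\mathcal N_{k+1}$ and $u_k(0)\notin\mathcal N_{k+1}$, so
\eqref{ind} gives $u_k(0)<u_{k+1}(0)$.
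\end{proof}

\subsection{Proof of Proposition \ref{sep} when $b=1$}\mbox{ }\\

All the estimates below are locally uniform in $\alpha$. Choose $C_0$ so that
$$F(u)=\frac2{p+1}|u|^{p+1}-\lambda u^2+C_0\ge0 .$$
By \eqref{seq}, $u_s^2+q^2F(u)$ is nonincreasing for $s\ge0$, so
$|u|\le C(1+s)$ there. Hence $L(\alpha)=\lim_{s\to\infty}u_s$ exists, and
\begin{equation}\label{L}
|u_s-L(\alpha)|\le Ce^{-s}\qquad\mbox{for }s\ge0 .
\end{equation}
The coefficient of the linearized equation is $O(e^{-s})$, so
$|\partial u/\partial\alpha|\le C(1+s)$ as well. Therefore $L$ is of class
$C^1$, and $L'(\alpha)$ is the limit of $(\partial u/\partial\alpha)_s$. By
\eqref{L}, $u$ is bounded if and only if $L(\alpha)=0$.

If $\alpha^*\in\mathcal P_k$, then $L(\alpha^*)\ne0$. Fix $s_0$ large. For
$\alpha$ near $\alpha^*$, both $u(s_0)$ and $u_s$ on $[s_0,\infty)$ have the
sign of $L(\alpha^*)$. So $u(\cdot,\alpha)$ has exactly $k$ zeros, which proves
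(i).

Now let $\alpha^*\in\mathcal G_k$ and $\sigma=u(\pi/2,\alpha^*)$. Letting
$s\to\infty$ in \eqref{wron}, we get $\sigma L'(\alpha^*)<0$. Fix $s_0$ so large
that, for $\alpha$ near $\alpha^*$, $u$ has exactly $k$ zeros before $s_0$,
$u(s_0)/\sigma>1/2$, and $Ce^{-s_0}<|\sigma|/2$. If $\alpha<\alpha^*$, then
$\sigma L(\alpha)>0$, and by \eqref{L} $u$ has no zero after $s_0$. If
$\alpha>\alpha^*$, then $\sigma L(\alpha)<0$, and $u$ has a further zero. \qed

\subsection{Proof of Proposition \ref{sep} when $b\ge2$}\mbox{ }\\

At a zero of $u$ we have $I>0$. Since $I$ decreases, $u$ has no zero after a
point where $I<0$.

\smallskip
\noindent\underline{Step 1}: We show that if $I\ge0$ on $(-\infty,T)$, then $u$
is bounded.

By \eqref{Ider}, $\dot VU^2$ is integrable near $T$. By \eqref{end},
$\dot V\ge V>0$ near $T$, so $VU^2$ is integrable too. By \eqref{I},
$\dot U^2\le C(1+VU^2)$. As $T<\infty$, $U$ is bounded near $T$, that is,
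$|u|\le C\delta^{-\mu b}$. Since $\mu(p-1)=2\kappa$, this gives
$|u|^{p-1}\le C\delta^{-2\bar b}$.

Suppose that $|u|\le C\delta^{-e}$ with $0<e\le\mu b$. Then
$|(qu')'|\le C\delta^{b-2\bar b-e}$, which is integrable because
$b-2\bar b-\mu b=\mu b-\bar b\ge0$. So $qu'$ has a limit at $\pi/2$. If this
limit were not zero, we would have $|u|\asymp\delta^{1-b}$, which is impossible
since $b-1>\mu b$. Hence
$$|u'|\le C\delta^{1-2\bar b-e}=C\delta^{-1+2c-e}.$$
If $e<2c$, then $u$ is bounded. Otherwise $|u|\le C\delta^{-(e-c)}$, and we
repeat the argument. After finitely many steps we find that $u$ is bounded.

It follows that if $\alpha^*\in\mathcal P_k$, then $I(\tau_1)<0$ for some
$\tau_1$. This inequality persists for $\alpha$ near $\alpha^*$, and so does the
number of zeros before $\tau_1$. This proves (i).

\smallskip
\noindent\underline{Step 2}: Let $\alpha^*\in\mathcal G_k$. Changing the sign of
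all solutions if necessary, we assume that $\sigma^*=u(\pi/2,\alpha^*)>0$. Let
$\tilde y(\tau,\sigma)$ correspond to $\tilde u(t,\sigma)$. By \eqref{end} and
\eqref{end2}, we can fix $\tau_0<T$ such that, on $[\tau_0,T)$ and for $\sigma$
near $\sigma^*$,
\begin{equation}\label{zone}
0<\tilde y<1,\qquad \dot{\tilde y}<0,\qquad \psi>0,\qquad W>2\nu^2+pK .
\end{equation}
Since $\psi(\tau_0)\neq0$, for $\alpha$ near $\alpha^*$ there is a $C^1$ function
$\sigma(\alpha)$ with $\sigma(\alpha^*)=\sigma^*$ and
$\tilde y(\tau_0,\sigma(\alpha))=y(\tau_0,\alpha)$. For such $\alpha$, $y$ has
exactly $k$ zeros before $\tau_0$, and $\dot y(\tau_0)<0$. Set
$$w=y(\cdot,\alpha)-\tilde y(\cdot,\sigma(\alpha)),\qquad
\Theta(\alpha)=\dot w(\tau_0).$$
Then $w(\tau_0)=0$ and $\Theta(\alpha^*)=0$. By \eqref{wron},
$\Theta'(\alpha^*)$, which is a positive multiple of
$(\varphi'\psi-\varphi\psi')/\psi$ at $\tau_0$, is negative. By \eqref{liou} and
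\eqref{zone}, $\ddot w=f(\tau)w$ with $f>0$ as long as $0\le y\le1$.

Let $\alpha$ be slightly larger than $\alpha^*$, so that $\Theta(\alpha)<0$. As
long as $y>0$, $w$ is negative and concave, and thus
$$y\le\tilde y+\Theta(\alpha)(\tau-\tau_0).$$
Since $\tilde y\to0$ as $\tau\to T$, $y$ has a zero in $(\tau_0,T)$. Hence
$\alpha\in\mathcal N_{k+1}$.

Let $\alpha$ be slightly smaller than $\alpha^*$, so that $\Theta(\alpha)>0$. As
long as $\dot y<0$, $w$ is positive and convex. Thus $\tilde y<y<1$ and
$\dot y\ge\dot{\tilde y}+\Theta(\alpha)$. Since $\dot{\tilde y}\to0$ as
$\tau\to T$, $\dot y$ has a first zero $\tau_1\in(\tau_0,T)$, and $0<y<1$ on
$[\tau_0,\tau_1]$. At $\tau_1$,
$$e^{(2\nu+2)\tau}I=\Big(2\nu^2-W+\frac{2K}{p+1}\,y^{p-1}\Big)y^2<0$$
by \eqref{zone}. So $y$ has no zero after $\tau_0$, and
$\alpha\notin\mathcal N_{k+1}$. This proves (ii). \qed

\begin{thebibliography}{99}

\bibitem{ab} U. Abresch, Isoparametric hypersurfaces with four or six distinct
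principal curvatures, {\em Math. Ann.} 264 (1983), 283--302.

\bibitem{ba} V. Badalucco, Existence and uniqueness of radial bound states with
prescribed number of nodes for nonlinear dispersive equations on spherically
symmetric manifolds, arXiv:2610.13813.

\bibitem{css} M. Clapp, A. Salda\~na and A. Szulkin, Phase separation, optimal
partitions, and nodal solutions to the Yamabe equation on the sphere, {\em Int.
Math. Res. Not.} (2021), 3633--3652.

\bibitem{co} C. V. Coffman, Uniqueness of the ground state solution for
$\Delta u-u+u^3=0$ and a variational characterization of other solutions,
{\em Arch. Rational Mech. Anal.} 46 (1972), 81--95.

\bibitem{cgh} C. Cort\'azar, M. Garc\'\i a-Huidobro and P. Herreros, On the
uniqueness of bound state solutions of a semilinear equation with weights, arXiv
preprint (2018).

\bibitem{cgy} C. Cort\'azar, M. Garc\'\i a-Huidobro and C. Yarur, On the
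uniqueness of sign changing bound state solutions of a semilinear equation,
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011), 599--621.

\bibitem{dmpp} M. del Pino, M. Musso, F. Pacard and A. Pistoia, Large energy
entire solutions for the Yamabe equation, {\em J. Differential Equations} 251
(2011), 2568--2597.

\bibitem{ding} W. Ding, On a conformally invariant elliptic equation on
$\mathbb R^n$, {\em Comm. Math. Phys.} 107 (1986), 331--335.

\bibitem{dkm} T. Duyckaerts, C. Kenig and F. Merle, Solutions of the focusing
nonradial critical wave equation with the compactness property, {\em Ann. Sc.
Norm. Super. Pisa Cl. Sci.} 15 (2016), 731--808.

\bibitem{fp} J. C. Fern\'andez and J. Petean, Low energy nodal solutions to the
Yamabe equation, {\em J. Differential Equations} 268 (2020), 6576--6597.

\bibitem{kl} M. K. Kwong and Y. Li, Uniqueness of radial solutions of semilinear
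elliptic equations, {\em Trans. Amer. Math. Soc.} 333 (1992), 339--363.

\bibitem{mu} H. F. M\"unzner, Isoparametrische Hyperfl\"achen in Sph\"aren I, II,
{\em Math. Ann.} 251 (1980), 57--71, and 256 (1981), 215--232.

\bibitem{mw} M. Musso and J. Wei, Nondegeneracy of nodal solutions to the
critical Yamabe problem, {\em Comm. Math. Phys.} 340 (2015), 1049--1107.

\bibitem{np} S. L. N. Neves and A. Pistoia, Nondegeneracy of low-energy nodal
solutions to the Yamabe equation, arXiv:2610.40960.

\bibitem{ob} M. Obata, The conjectures on conformal transformations of
Riemannian manifolds, {\em J. Differential Geom.} 6 (1971), 247--258.

\bibitem{sw} N. Shioji and K. Watanabe, A generalized Poho\v zaev identity and
uniqueness of positive radial solutions of $\Delta u+g(r)u+h(r)u^p=0$, {\em J.
Differential Equations} 255 (2013), 4448--4475.

\bibitem{tang} M. Tang, Uniqueness of bound states to
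$\Delta u-u+|u|^{p-1}u=0$ in $\mathbb R^n$, $n\ge3$, arXiv:2409.06915.

\bibitem{ya} E. Yanagida, Structure of radial solutions to
$\Delta u+K(|x|)|u|^{p-1}u=0$ in $\mathbb R^n$, {\em SIAM J. Math. Anal.} 27
(1996), 997--1014.

\end{thebibliography}

\end{document}
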